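# Towers of order polarities and the Δ_α-completions of a poset

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egrot constructed an adjunction between Galois polarities and Δ₁-completions. We extend it to Δ_α-completions for every ordinal α ≥ 1, and hence to all completions that are completely generated by the poset. We also determine how much each level adds. For example, the three-element antichain has exactly $\beth_{\beta+1}$ completions of rank ω+β, and the largest has $\beth_{\beta+1}$ elements. Finally, we replace Egrot's sufficient condition for uniqueness of the intermediate preorder by a necessary and sufficient one.

## 1. Introduction

A *completion* of a poset $P$ is an order embedding $e:P\to L$ into a complete lattice. We treat it as an inclusion, and count completions up to isomorphisms fixing $P$. Complete sublattices and complete homomorphisms respect all meets and joins, including empty ones. A completion is *generated* if no proper complete sublattice contains $P$.

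For $S\subseteq L$, let $\mathsf M(S)$ and $\mathsf J(S)$ be the sets of meets and of joins of subsets of $S$. Call $S$ *doubly dense* if $\mathsf M(S)=\mathsf J(S)=L$. Put
$$Q_0(e)=P,\qquad Q_{\gamma+1}(e)=\mathsf M(Q_\gamma(e))\cup\mathsf J(Q_\gamma(e)),$$
with unions at limit ordinals. We call $e$ a **Δ_α-completion** if $Q_\alpha(e)$ is doubly dense. The least such α is its **rank**. Since the sequence $Q_\gamma(e)$ stabilizes, a completion has a rank exactly when it is generated.

### Previous results

The only Δ₀-completion is the MacNeille completion [1]. The Δ₁-completions are those of Gehrke, Jansana and Palmigiano, who classified them by polarities [10]. Egrot [6] strengthened this with two theorems.

* A Galois polarity has a unique admissible preorder (Theorem 4.12).
* There is an adjunction between Galois polarities and Δ₁-completions, restricting to an equivalence on complete polarities (Theorem 7.29 and the remark after it).

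To my knowledge this is still the most general classification of its kind. Egrot [7] later built free lattices from one particular ω-chain of polarities, using finitely generated filters and ideals and the least possible relation. Recent work on intermediate structures, such as [12], uses a single polarity.

On the higher levels, Crawley and Dean [3] showed that there are arbitrarily large complete lattices with three complete generators; see also Hales [11]. Czédli [4] embedded every algebraic lattice of accessible cardinality completely into a three-generated algebraic lattice. These results do not classify or count the completions of a given rank.

### New results

Let $\mathrm{Del}_\alpha$ be the category of Δ_α-completions. Its morphisms are the complete homomorphisms $g:L\to L'$ with $g[P]\subseteq P'$. Section 3 defines a category $\mathrm{Pol}_\alpha$ of towers of Galois polarities.

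**Theorem A.** For every ordinal α ≥ 1 there is an adjunction $\Gamma\dashv\Lambda$, with $\Gamma:\mathrm{Pol}_\alpha\to\mathrm{Del}_\alpha$. Its counit is an isomorphism, and its unit is an isomorphism exactly at the complete towers. Thus $\mathrm{Del}_\alpha$ is equivalent to the category of complete towers of height α. For fixed $P$, this gives a bijection between isomorphism classes over $P$.

Egrot's adjunction is the case α = 1. That case covers all generated completions of $P$ if and only if each element of $P$ is incomparable to at most one other (Proposition 8). Theorem A covers all generated completions of every poset.

The next theorem, which takes most of the work, measures the gain at each level. Call $P$ **broad** if it has a subposet **1+1+1**, **2+3** or **1+5**, where these denote disjoint unions of chains. This list comes from the theory of free lattices [13, 14]. Let $V_\alpha$ be the cumulative hierarchy of sets, so $|V_{\omega+\beta}|=\beth_\beta$.

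**Theorem B.** Assume one of the following.

* (a) $P$ is broad, $\alpha\ge|P|\cdot\omega$ (ordinal product), and $\mu=|V_\alpha|$. For finite $P$ the condition on α is just α ≥ ω.
* (b) $P$ is infinite and has an antichain of size $|P|$, α ≥ 1, and $\mu=\beth_\alpha(|P|)$.

Then each of the following equals $2^\mu$:

1. the number of Δ_α-completions of $P$;
2. the number of completions of $P$ of rank exactly α;
3. the largest cardinality of a Δ_α-completion of $P$.

Moreover, every broad poset has completions of every rank. If $P$ is finite and broad, there is an integer $c$ such that, for all finite $n>c$, the number of Δ_n-completions lies between $|V_{n-c}|$ and $|V_{n+c}|$.

For the three-element antichain, the existence of all ranks can also be deduced from [3] and Lemma 1 below. The exact values throughout the hierarchy are the new content.

**Theorem C**, stated in Section 7, classifies all admissible preorders of an arbitrary extension polarity. In particular, either one of Egrot's two density hypotheses already gives uniqueness.

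## 2. Terms and truncations

We use three standard facts.

**(F1)** Every poset $Q$ is doubly dense in a complete lattice $N(Q)$, which is unique up to a unique isomorphism over $Q$. The inclusion preserves all existing meets and joins [1].

**(F2)** A monotone map $\psi:Q\to Q'$ is *cut-stable* if, whenever $a'\not\le b'$ in $Q'$, there are $a\not\le b$ in $Q$ with $\psi^{-1}({\uparrow}a')\subseteq{\uparrow}a$ and $\psi^{-1}({\downarrow}b')\subseteq{\downarrow}b$. A monotone map extends to a complete homomorphism $N(Q)\to N(Q')$ if and only if it is cut-stable. The extension is unique (Erné [8, Theorem 3.1]).

**(F3)** A monotone map $f$ from a subposet $A\subseteq P$ to a complete lattice extends to a monotone map on $P$, by $p\mapsto\bigvee f[A\cap{\downarrow}p]$.

For a set $Z$ of variables, define sets of formal terms by
$$T_0(Z)=Z,\qquad T_{\gamma+1}(Z)=T_\gamma(Z)\cup\{\textstyle\bigwedge S,\ \bigvee S: S\subseteq T_\gamma(Z)\},$$
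with unions at limits. Members of $T_\gamma(Z)$ have *depth at most* γ. By induction, substituting terms of depth at most δ into a term of depth at most γ gives depth at most δ+γ. The set $Q_\gamma(e)$ consists of the values under $e$ of the terms in $T_\gamma(P)$.

**Lemma 1.** Let $e:P\to L$ be any completion, and let $e_\alpha$ be the inclusion $P\to N(Q_\alpha(e))$.

1. Terms in $T_\alpha(P)$ have the same values under $e$ and $e_\alpha$. In particular, $e_\alpha$ is a Δ_α-completion.
2. If $Q_{\alpha+1}(e)\ne Q_\alpha(e)$, then $e_\alpha$ has rank α.
3. Two Δ_α-completions of $P$ are isomorphic if and only if they satisfy the same inequalities between terms in $T_\alpha(P)$. Hence there are at most $2^{|T_\alpha(P)|^2}$ of them. Each has at most $2^{|T_\alpha(P)|}$ elements.

*Proof.* (1) Suppose the meet in $L$ of a subset of $Q_\alpha(e)$ lies in $Q_\alpha(e)$. Then it is also the meet in $Q_\alpha(e)$, and hence in $N(Q_\alpha(e))$. The same holds for joins. Now use induction on terms.

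(2) Suppose $e_\alpha$ is Δ_β with β < α. Then $\mathsf M(Q_\beta)=\mathsf J(Q_\beta)$ for $e_\alpha$, and by (1) also for $e$. So $Q_{\beta+1}(e)$ is closed under all meets and joins of $L$. This contradicts the hypothesis.

(3) Isomorphisms over $P$ preserve values of terms. Conversely, if the same inequalities hold, matching the values of terms gives an isomorphism between the two posets $Q_\alpha$ that fixes $P$. It extends by (F1). The size bound follows from join-density of $Q_\alpha$. ∎

## 3. Towers and the adjunction

A **Galois polarity** over a poset $Q$ is a triple $(X,Y,R)$. Here $Q$ is a meet-dense subposet of $X$ and a join-dense subposet of $Y$, and $R\subseteq X\times Y$ satisfies
$$x'\le x\mathrel Ry\le y'\Rightarrow x'\mathrel Ry',\qquad x\mathrel Rq\iff x\le q,\qquad q\mathrel Ry\iff q\le y$$
for $q\in Q$. This is equivalent to Egrot's definition, by [6, Proposition 4.13].

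On the disjoint union of $X$ and $Y$, keep the two given orders, put $x\le y$ if and only if $x\mathrel Ry$, and put
$$y\le x\iff p\le q\text{ for all }p,q\in Q\text{ with }p\le y\text{ and }x\le q.\tag{1}$$
By [6, Theorem 3.19, Corollary 4.11, Theorem 4.12], this is a preorder. Its associated poset $X\uplus Y$ contains $X$ and $Y$ as subposets, with the two copies of $Q$ identified. The inclusion of $X$ preserves existing meets, and that of $Y$ preserves existing joins.

**Definition.** A **tower** $\mathcal G$ of height α over $P$ consists of an increasing chain of posets $(Q_\gamma)_{\gamma\le\alpha}$ and, for each γ < α, a Galois polarity $(X_\gamma,Y_\gamma,R_\gamma)$ over $Q_\gamma$. We require:

* **(T1)** $Q_0=P$, $Q_{\gamma+1}=X_\gamma\uplus Y_\gamma$, and unions are taken at limits.
* **(T2)** For δ < γ < α, the inclusion $X_\delta\to X_\gamma$ preserves existing meets and the inclusion $Y_\delta\to Y_\gamma$ preserves existing joins.

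The tower is **complete** if all $X_\gamma$ and $Y_\gamma$ are complete lattices. A **morphism** $\mathcal G\to\mathcal G'$ is a cut-stable map $Q_\alpha\to Q'_\alpha$ that sends $P,X_\gamma,Y_\gamma$ into $P',X'_\gamma,Y'_\gamma$, respectively.

Cut-stable maps compose by (F2), so this defines a category $\mathrm{Pol}_\alpha$. For α = 1 the morphisms are Egrot's Galois-stable maps. Thus $\mathrm{Pol}_1$ is his category, by [6, Theorems 7.13, 7.16, 7.17 and Lemma 7.19].

**Lemma 2.** For a completion $e:P\to L$, the sets $X_\gamma(e)=\mathsf M(Q_\gamma(e))$ and $Y_\gamma(e)=\mathsf J(Q_\gamma(e))$, related by the order of $L$, form a complete tower $\Lambda e$ of height α.

*Proof.* Each $X_\gamma(e)$ is closed under the meets of $L$. It is therefore a complete lattice with those meets, and $Q_\gamma(e)$ is meet-dense in it. The dual statements hold for $Y_\gamma(e)$. This gives (T2), and the conditions on the relation are immediate. Formula (1) holds in $L$ because $y$ is a join, and $x$ a meet, of elements of $Q_\gamma(e)$. This gives (T1). ∎

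For a tower $\mathcal G$, let $\Gamma\mathcal G$ be the completion $P\to N(Q_\alpha)$.

**Lemma 3.** For all γ < α we have $X_\gamma\subseteq X_\gamma(\Gamma\mathcal G)$ and $Y_\gamma\subseteq Y_\gamma(\Gamma\mathcal G)$. Equality holds throughout if and only if $\mathcal G$ is complete. Moreover, $\Gamma\mathcal G$ is a Δ_α-completion.

*Proof.* We first show that $X_\delta\to N(Q_\alpha)$ preserves existing meets. Let $x=\bigwedge S$ in $X_\delta$, and let $z\in Q_\alpha$ be a lower bound of $S$. Choose γ with δ ≤ γ < α and $z\in Q_{\gamma+1}$. By (T2), $x$ is the meet of $S$ in $X_\gamma$, and hence in $Q_{\gamma+1}$. So $z\le x$. Thus $x$ is the meet in $Q_\alpha$, and by (F1) in $N(Q_\alpha)$.

It follows that $X_\delta\subseteq\mathsf M(Q_\delta)$ in $N(Q_\alpha)$, with equality if $X_\delta$ is complete. The dual holds for $Y_\delta$. Induction now gives the stated inclusions, with equality for complete towers. Conversely, equality implies completeness by Lemma 2.

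Finally, $Q_\alpha(\Gamma\mathcal G)$ contains the doubly dense set $Q_\alpha$. ∎

**Proof of Theorem A.** By (F2), extension of maps makes Γ a functor.

Let $g:e\to e'$ be a morphism of $\mathrm{Del}_\alpha$. By induction, $g$ maps each of $Q_\gamma(e),X_\gamma(e),Y_\gamma(e)$ into the corresponding set for $e'$. The two lattices are the MacNeille completions of $Q_\alpha(e)$ and $Q_\alpha(e')$, so the restriction of $g$ is cut-stable by (F2). Thus restriction makes Λ a functor.

Now let $\mathcal G$ be a tower and $e'$ a Δ_α-completion. By the preceding paragraph, Lemma 3 and (F2), each morphism $\Gamma\mathcal G\to e'$ restricts on $Q_\alpha$ to a morphism $\mathcal G\to\Lambda e'$. By (F2), each morphism $\mathcal G\to\Lambda e'$ arises in this way exactly once. We obtain a bijection
$$\mathrm{Del}_\alpha(\Gamma\mathcal G,e')\cong\mathrm{Pol}_\alpha(\mathcal G,\Lambda e').$$
It is natural because restriction commutes with composition.

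The counit at $e:P\to L$ is the isomorphism $N(Q_\alpha(e))\to L$ from (F1). The unit is the inclusion $Q_\alpha\to Q_\alpha(\Gamma\mathcal G)$. By Lemma 3, it is an isomorphism of towers exactly when $\mathcal G$ is complete. Both maps fix $P$, which gives the last assertion. ∎

## 4. Coding arbitrary relations

To show that the bounds of Lemma 1 are attained, we construct many terms between which inequalities can be prescribed independently.

Fix a cardinal κ ≥ 1. Let $W_0=\kappa$ and $W_{\gamma+1}=\mathcal P(W_\gamma)$, with unions at limits. These sets are transitive and increasing. If κ is infinite, then $|W_\alpha|=\beth_\alpha(\kappa)$. If κ = 1, then $W_\alpha=V_{1+\alpha}$.

**Lemma 4.** Let α ≥ 1. There are a set $Z$ of $20+6\kappa$ variables and terms
$$s_v=\textstyle\bigwedge S_v,\qquad t_v=\bigvee S'_v\qquad(v\in W_\alpha)$$
in $T_\alpha(Z)$, using no empty meets or joins, with the following property. For every $\rho\subseteq W_\alpha\times W_\alpha$ there are a nontrivial complete lattice $L_\rho$ and an assignment $Z\to L_\rho$ under which
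$$s_v\le t_w\iff(v,w)\in\rho.$$

The construction has two parts. The first adapts the familiar definition of well-founded sets by infinitary formulas (see [2]). It uses four levels of terms for each power set, a loss that vanishes at limit ordinals. The second handles the last finitely many power sets using one level each.

*Proof.* Write α = λ+n, where λ is zero or a limit and $n$ is finite.

*The graph.* Take vertices $a_v,b_v,c_v,d_v$ for $v\in W_\lambda$, forming four classes $A,B,C,D$. Also take vertices $(j,\varepsilon,v)$ for $0\le j\le n$, $\varepsilon\in\{0,1\}$ and $v\in W_{\lambda+j}$. We call $j$ the *layer*. These vertices form six classes $K_{r,\varepsilon}$, according to ε and the residue $r$ of $j$ modulo 3. The undirected edges are:

* $a_u\sim b_v$ if $u\ne v$;
* $a_u\sim c_v$ if $u\in v$, and $b_u\sim c_v$ if $u\notin v$;
* $c_v\sim d_v$, $d_v\sim a_v$ and $a_v\sim(0,\varepsilon,v)$;
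* $(j,\varepsilon,u)\sim(j+1,\varepsilon',v)$ if $\varepsilon=\chi_v(u)$, where $\chi_v$ is the indicator function of $v$;
* $(n,0,v)\sim(n,1,w)$ if $(v,w)\in\rho$.

The *named sets* are the ten classes, together with the singletons $\{a_v\}$, $\{(0,0,v)\}$ and $\{(0,1,v)\}$ for $v\in W_0$. For each named set, add a new vertex adjacent exactly to its members. The new vertices belong to no class.

*The lattice.* For a set $S$ of vertices, let $S^\perp$ be its set of common neighbours. The sets of the form $S^\perp$ form a complete lattice $L_\rho$. Its meets are intersections, and ⊥ is an order-reversing involution on it. It contains the empty set and every named set.

For each named set $S$, take two variables, with values $S$ and $S^\perp$. The *dual* of a term is obtained by interchanging these paired variables and interchanging meets with joins. If a term has value $U$, its dual has value $U^\perp$ and the same depth.

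*Below λ.* For $v\in W_\lambda$, put $B_v=\{b_u:u\in W_\lambda\setminus v\}$. Whatever ρ is, we have
$$B_v=B\cap\bigcap_{u\in v}\{a_u\}^\perp,\qquad \{c_v\}=C\cap B_v^\perp\cap\bigcap_{u\in v}\{a_u\}^\perp,$$
$$\{d_v\}=D\cap\{c_v\}^\perp,\qquad \{a_v\}=A\cap\{d_v\}^\perp.$$
For the second identity, note that $c_w\in B_v^\perp$ means $w\subseteq v$, while adjacency of $c_w$ to all $a_u$ with $u\in v$ means $v\subseteq w$.

By recursion, these identities give a term for $\{a_v\}$ of depth at most $4\cdot\gamma$ whenever $v\in W_\gamma$ and γ < λ. For such γ we have $4\cdot\gamma+1<\lambda$. So if λ > 0, the identity
$$\{(0,\varepsilon,v)\}=K_{0,\varepsilon}\cap\{a_v\}^\perp\tag{2}$$
gives a term in $T_\lambda(Z)$ for each singleton of layer 0. If λ = 0, these singletons are already values of variables.

*Above λ.* For $j<n$ and $v\in W_{\lambda+j+1}$ we have
$$\{(j+1,\varepsilon,v)\}=K_{j+1,\varepsilon}\cap\bigcap_{u\in W_{\lambda+j}}\{(j,\chi_v(u),u)\}^\perp.\tag{3}$$
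Indeed, $W_{\lambda+j}$ is nonempty, so a vertex on the right has a neighbour in layer $j$. It therefore lies in layer $j-1$ or $j+1$, and its class excludes $j-1$. A vertex $(j+1,\varepsilon,w)$ lies on the right exactly when $\chi_w=\chi_v$.

By induction, every singleton of layer $j$ is the value of a term in $T_{\lambda+j}(Z)$ that does not depend on ρ.

Let $s_v$ be the term for $\{(n,0,v)\}$, and let $t_w$ be the dual of the term for $\{(n,1,w)\}$. Since α ≥ 1, they come from (2) or (3) and have the required form. Finally, $s_v\le t_w$ says that $(n,0,v)\sim(n,1,w)$, that is, $(v,w)\in\rho$. ∎

## 5. Passing to a given poset

Say that $P$ **codes μ at depth α** if there are terms $s_i,t_i\in T_\alpha(P)$, for $i<\mu$, such that every $\rho\subseteq\mu\times\mu$ equals $\{(i,j):s_i\le t_j\}$ in some completion of $P$. By Lemma 1(1), that completion can be chosen to be Δ_α.

Let $\mathcal D(P)$ be the lattice of down-sets of $P$.

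**Proposition 5.** If $P$ is infinite and has an antichain of size $\kappa=|P|$, then $P$ codes $\beth_\alpha(\kappa)$ at every depth α ≥ 1.

*Proof.* Split the antichain into two sets $Z$ and $Z'$ of size κ, and use $Z$ as the variables of Lemma 4. Since $2^\kappa>|P|$, some $F\subseteq Z'$ is not of the form $Z'\cap{\uparrow}p$ with $p\in P$. Put $I=Z'\setminus F$. Every lower bound of $F$ in $P$ then lies below a member of $I$. Thus $\bigwedge F\le\bigvee I$ holds under the embedding $p\mapsto{\downarrow}p$ into $\mathcal D(P)$.

Given ρ, extend the assignment $Z\to L_\rho$ by sending $F$ to 1 and $I$ to 0. Extend it further to a monotone map $f:P\to L_\rho$ by (F3). Then $p\mapsto({\downarrow}p,f(p))$ is a completion $P\to\mathcal D(P)\times L_\rho$. Consider the inequality
$$\textstyle\bigwedge(S_v\cup F)\le\bigvee(S'_w\cup I).$$
Both sides have depth at most α. It always holds in the first coordinate, and it holds in the second exactly when $(v,w)\in\rho$. ∎

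For broad posets we use the lattice $FL(P)$ freely generated by the ordered set $P$. Every monotone map from $P$ to a lattice extends uniquely to a lattice homomorphism on $FL(P)$. We need the following classical facts.

* Elements of $P$ are join-prime and meet-prime in $FL(P)$. Whitman's condition holds: if $a\wedge b\le c\vee d$, then $a\le c\vee d$, or $b\le c\vee d$, or $a\wedge b\le c$, or $a\wedge b\le d$ [5, 15].
* The free lattice on three generators contains free lattices on any finite number of generators [15]. It embeds in $FL(\mathbf{2+3})$ and in $FL(\mathbf{1+5})$ [14].

If $P_0\subseteq P$, the natural map $FL(P_0)\to FL(P)$ is injective: apply (F3) to $P_0\to N(FL(P_0))$. So if $P$ is broad, $FL(P)$ contains free lattices on any finite number of generators.

The next lemma extends assignments on such a free sublattice while retaining infinite meets and joins. The approximations in its proof are the standard tool of the theory of bounded homomorphisms [9, Chapter II].

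**Lemma 6.** Let $z_1,\dots,z_k$ be terms over $P$, built from binary meets and joins, whose values freely generate a sublattice $S$ of $FL(P)$. There are a finite lattice $E$ and a homomorphism $\pi:S\to E$ with the following property.

For every complete lattice $L$ and lattice homomorphism $h:S\to L$, there is a completion of $P$ that contains $E\times L$ as a sublattice closed under nonempty meets and joins, and in which $z_i$ has the value $(\pi(z_i),h(z_i))$.

*Proof.* Adjoin new bounds ⊥ and ⊤ to $FL(P)$.

*Step 1: approximations.* We claim that each $b\in FL(P)$ has a least upper bound $b^*$ among the elements of $S\cup\{\top\}$. Put $b^\circ=\bigwedge\{z_i:b\le z_i\}$, the empty meet being ⊤. The claim follows by induction on $b$ from the formulas
$$p^*=p^\circ\quad(p\in P),\qquad (b\vee c)^*=b^*\vee c^*,\qquad (b\wedge c)^*=b^*\wedge c^*\wedge(b\wedge c)^\circ.$$
Each right side is an upper bound of the element in question, and the second is clearly least.

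For the first and third, let $s\in S$ be an upper bound, and use induction on a term for $s$ in the $z_i$. The cases of a generator and of a meet are immediate. If $s$ is a join, use join-primeness of $p$ for the first formula and Whitman's condition for the third.

Dually, $b$ has a greatest lower bound $b_*$ in $S\cup\{\bot\}$, and $(b\wedge c)_*=b_*\wedge c_*$.

*Step 2: the finite lattice.* Let $\Sigma\subseteq FL(P)$ consist of $P$ and the values of all subterms of the $z_i$. The set
$$S_0=S\cap\{b^*,b_*:b\in\Sigma\}$$
is finite. Indeed, $\Sigma\setminus P$ is finite, and each $p^*$ or $p_*$ is a meet or join of some of the $z_i$.

Write the elements of $S_0$ as terms in the $z_i$. Let $S_1\subseteq S$ consist of the $z_i$ and the values of all subterms of these terms. Put $E=N(S_1)$, and define π by $\pi(z_i)=z_i$. By (F1) and induction, π fixes $S_1$. In particular, it reflects the order on $S_0$.

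*Step 3: amalgamation.* Let $K$ be $E\times L$ with new bounds ⊥ and ⊤. Let $H=(\pi,h)$, extended to fix these bounds. On the disjoint union $\Sigma\sqcup K$, keep the two orders, and for $b\in\Sigma$ and $x\in K$ put
$$b\le x\iff H(b^*)\le x,\qquad x\le b\iff x\le H(b_*).$$

This relation is transitive. If $x\le b\le y$ with $x,y\in K$, then $x\le H(b_*)\le H(b^*)\le y$. If $b\le x\le c$ with $b,c\in\Sigma$, then $H(b^*)\le H(c_*)$. This forces $b^*,c_*\in S_0$, and so $b\le b^*\le c_*\le c$ by Step 2. The remaining cases follow from monotonicity of $H$ and of the two approximations.

Let $O$ be the associated poset. Both Σ and $K$ embed in it. Meets in $K$ remain meets in $O$, since $b\in\Sigma$ is a lower bound of a subset of $K$ exactly when $H(b^*)$ is. If $b$, $c$ and $b\wedge c$ lie in Σ, then $b\wedge c$ remains their meet in $O$, since $H((b\wedge c)_*)=H(b_*)\wedge H(c_*)$. The dual statements hold for joins.

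Consequently, in the completion $P\to N(O)$, the term $z_i$ has the value $z_i\in\Sigma$. This element is identified with $H(z_i)$, because $z_i^*=(z_i)_*=z_i$. ∎

**Proposition 7.** If $P$ is broad, there is an integer $c$ such that $P$ codes $|V_{1+\alpha}|$ at depth $c+\alpha$ for every α ≥ 1. In particular, $P$ codes $|V_\alpha|$ at every infinite depth α.

*Proof.* Apply Lemma 6 with $k=32$. Use $z_1,\dots,z_{26}$ as the variables of Lemma 4 for κ = 1. The other six generators will remove the influence of $E$.

Let $L_0$ consist of ∅, ℕ, the singletons of ℕ, and the sets $\ell_m=\{m,m+1,m+4,m+6\}$ for $m\ge0$. The positive differences among $0,1,4,6$ are distinct, so distinct sets $\ell_m$ share at most one point. Hence $L_0$ is closed under intersections and is a complete lattice. In it,
$$\{m+6\}=\ell_m\wedge\ell_{m+2}=(\{m\}\vee\{m+1\})\wedge(\{m+2\}\vee\{m+3\}).$$

Assign $\{0\},\dots,\{5\}$ to $z_{27},\dots,z_{32}$. For each $i\ge0$ there is then a finite term $r_i$ in these six generators with value $\{7i\}$. Since $E$ is finite, $\pi(r_i)=\pi(r_j)$ for some $i\ne j$. Put $u=r_i\vee r_j$ and $u'=r_i\wedge r_j$. Then $\pi(u)=\pi(u')$, whereas $u=1$ and $u'=0$ in $L_0$.

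Let the integer $c$ bound the depths of $u,u',z_1,\dots,z_{32}$ as terms over $P$. It depends on neither α nor ρ.

Given ρ, form $L$ from the disjoint union of $L_\rho$ and $L_0$ by identifying their tops and identifying their bottoms. Both are complete sublattices of $L$. The two assignments define a homomorphism $h:S\to L$. In the completion supplied by Lemma 6, the inequality
$$\textstyle\bigwedge(S_v\cup\{u\})\le\bigvee(S'_w\cup\{u'\})$$
is evaluated in $E\times L$. It holds in $E$ because $\pi(u)=\pi(u')$. It holds in $L$ exactly when $(v,w)\in\rho$. Both sides have depth at most $c+\alpha$ over $P$.

For infinite α we have $c+\alpha=1+\alpha=\alpha$, which gives the last assertion. ∎

## 6. The size of the hierarchy

**Proof of Theorem B.** Write $T_\gamma=T_\gamma(P)$. We have
$$2^{|T_\gamma|}\le|T_{\gamma+1}|\le|T_\gamma|+2^{|T_\gamma|+1}.\tag{4}$$

*Upper bounds.* For finite $P$, induction gives $|T_{\omega+\beta}|\le\beth_\beta$. For $P$ of infinite size κ, it gives $|T_\alpha|\le\beth_\alpha(\kappa)$. If also α ≥ κ·ω, then κ+α = ω+α = α, so
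$$\beth_\alpha(\kappa)\le\beth_{\kappa+\alpha}=\beth_\alpha=|V_\alpha|.$$
Thus $|T_\alpha|\le\mu$ in both (a) and (b). Since μ is infinite, Lemma 1(3) bounds all three quantities by $2^\mu$.

*Lower bounds.* By Propositions 5 and 7, $P$ codes μ at depth α. Distinct relations ρ give non-isomorphic Δ_α-completions, so there are $2^\mu$ of them.

Now take ρ to be the relation ≠. For $U\subseteq\mu$, we have $\bigvee_{i\in U}s_i\le t_j$ exactly when $j\notin U$. These joins are therefore distinct, and the completion has $2^\mu$ elements.

*Exact rank.* For β < α, the number of Δ_β-completions is finite or at most $2^{|T_\beta|}\le|T_\alpha|\le\mu$. Also $|\alpha|\le\mu$. So at most μ completions have rank below α, and $2^\mu$ have rank exactly α.

*All ranks occur.* Let $P$ be broad and let α be any ordinal. By Proposition 7 and the argument with ≠, there is a generated completion $e$ with more than $|T_\alpha|$ elements. Then $Q_\alpha(e)$ is not a complete sublattice, so $Q_{\alpha+1}(e)\ne Q_\alpha(e)$. By Lemma 1(2), $e_\alpha$ has rank α.

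*Finite levels.* Let $P$ be finite and broad. The lower bound follows from Proposition 7. By (4), $|T_{n+1}|+3\le2^{|T_n|+3}$. Choose $d$ with $|P|+3\le|V_d|$. Then $|T_n|+3\le|V_{n+d}|$ for all $n$, so $2^{|T_n|^2}\le|V_{n+d+2}|$. Apply Lemma 1(3), and enlarge $c$ if necessary. ∎

Some hypothesis on $P$ is needed in Theorem B. We do not determine the counts for every poset, but we can say exactly when the hierarchy stops at Egrot's level.

**Proposition 8.** Every generated completion of $P$ is Δ₁ if and only if each element of $P$ is incomparable to at most one other element.

*Proof.* Suppose $x$ is incomparable to two elements $y,z$, named so that $z\not\le y$. Let $N_5=\{0,a,b,c,1\}$ be the pentagon, with $b<c$. By (F3), the assignment $x\mapsto a$, $y\mapsto b$, $z\mapsto c$ extends to a monotone map $r:P\to N_5$. Define $f:P\to N_5\times\{0,1\}$ by $f(p)=(r(p),1)$ if $r(p)\ge c$, and $f(p)=(r(p),0)$ otherwise.

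The map $f$ is monotone, and its image lies in the meet-closed set
$$\{(0,0),(a,0),(b,0),(c,1),(1,1)\}.$$
The term $(x\vee y)\wedge z$ has value $(c,0)$, which is not a join of members of this set. Hence the generated completion obtained from $p\mapsto({\downarrow}p,f(p))$ is not Δ₁.

Conversely, suppose each element is incomparable to at most one other. Then $P$ is a linear sum of antichains of size at most two. Call a down-set a *segment* if it is a union of these antichains. The segments form a chain, and a subset of $P$ with no greatest element generates a segment. By this and its dual, in any completion every element of $Q_1$ lies in $P$ or has the form $\bigvee I$ or $\bigwedge(P\setminus I)$ for a segment $I$.

Let $U\subseteq Q_1$ have no greatest element. For a member $x=\bigwedge(P\setminus I)$ of $U$, choose $x'\in U$ with $x'\not\le x$. Then $x'$ either lies in $P\setminus I$ or comes from a segment strictly larger than $I$. In both cases $x\le p\le x'$ for some $p\in P\setminus I$. Replacing each such $x$ by $p$ shows that $\bigvee U\in\mathsf J(P)$.

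So $Q_1$ is closed under joins, and dually under meets. In a generated completion it is therefore the whole lattice. ∎

## 7. The exact uniqueness criterion

Let $X$ and $Y$ be arbitrary posets, each containing a copy of $P$, and let $R\subseteq X\times Y$. A preorder on $X\sqcup Y$ is **admissible** (a *3-preorder* in [6]) if:

* it restricts to the given orders on $X$ and $Y$, and to $R$ on $X\times Y$;
* the two copies of each $p\in P$ are equivalent;
* meets in $X$ of subsets of $P$ remain meets, and joins in $Y$ of subsets of $P$ remain joins.

Egrot characterized when an admissible preorder exists and found the least one [6, Theorem 3.19]. He proved uniqueness when $P$ is both meet-dense in $X$ and join-dense in $Y$.

Following [6, Definition 3.17], let $U^-$ consist of the pairs $(y,x)\in Y\times X$ for which some $S\subseteq P$ satisfies one of the following:

* $y$ is a lower bound of $S$ in $Y$, and $\bigwedge_XS$ exists and is at most $x$;
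* $x$ is an upper bound of $S$ in $X$, and $\bigvee_YS$ exists and is at least $y$.

Also put
$$U^+=\{(y,x):\ \forall x'\,(x'\mathrel Ry\Rightarrow x'\le x)\ \text{ and }\ \forall y'\,(x\mathrel Ry'\Rightarrow y\le y')\}.$$

**Theorem C.** Suppose an admissible preorder exists. Then the admissible preorders, ordered by inclusion, form a lattice isomorphic to the lattice of up-sets of the subposet $U^+\setminus U^-$ of $Y^{\mathrm{op}}\times X$.

In particular, the admissible preorder is unique if and only if $U^+=U^-$. This holds if $P$ is meet-dense in $X$, and it also holds if $P$ is join-dense in $Y$.

*Proof.* The existence assumption gives $p\mathrel Rp$ for $p\in P$. It also shows that $x'\le x\mathrel Ry\le y'$ implies $x'\mathrel Ry'$. It follows that $U^+$ is an up-set of $Y^{\mathrm{op}}\times X$, and $U^-$ is one by definition.

Every admissible preorder has the form ${\le_X}\cup{\le_Y}\cup R\cup U$ with $U\subseteq Y\times X$. Consider any relation of this form. Transitivity for triples of types $YXX$ and $YYX$ says that $U$ is an up-set. For types $XYX$ and $YXY$ it says that $U\subseteq U^+$. The other four types hold automatically.

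If such a preorder is admissible, then $U^-\subseteq U$ by preservation of meets and joins. Conversely, suppose $U^-\subseteq U$. Taking $S=\{p\}$ shows that the two copies of $p$ are equivalent. Suppose $\bigwedge_XS$ exists and $y\in Y$ is a lower bound of $S$ in the preorder. Then $y$ is a lower bound of $S$ in $Y$, so $(y,\bigwedge_XS)\in U^-$. Hence the meet is preserved, and joins are dual.

Thus the admissible preorders correspond to the up-sets $U$ with $U^-\subseteq U\subseteq U^+$. These correspond to the up-sets of $U^+\setminus U^-$.

Finally, suppose $P$ is meet-dense in $X$, and let $(y,x)\in U^+$. Put $S=\{p\in P:x\le p\}$, so that $x=\bigwedge_XS$. For $p\in S$ we have $x\mathrel Rp$, and hence $y\le p$. So $(y,x)\in U^-$. The other case is dual. ∎
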